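# Unboundedly Many Fractality Edges in Perturbed Flatbands

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the all-bands-flat ladder with bandgap $\Delta$ and quasiperiodic potentials of finite strengths $\lambda_1,\lambda_2$ on its two legs. We derive an explicit threshold beyond which no critical states exist. Below it, for potentials in phase or in antiphase, every energy belongs either to a singular continuous part of the spectrum or to an exponentially localized part. For any $0<\lambda_2<\Delta/2$ and large $\lambda_1$, we prove that almost half of all states are critical, that their energies approach the Aubry–André Cantor set, and that localized states enter its gaps. The number of fractality edges therefore grows without bound, at least as $\ln\lambda_1$ for the golden mean frequency. For every other phase difference, the fraction of critical states tends to zero.

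## I. Introduction

Quasiperiodic lattices can host critical states, which are neither metallic nor exponentially localized. All-bands-flat (ABF) networks are a natural source of such states. They have no transport of their own, so an onsite perturbation generates the hopping, and this hopping can be arbitrarily weak on some bonds.

Lee, Andreanov, and Flach [1] mapped a weakly perturbed ABF ladder onto the extended Harper model [2] and found a critical-to-insulator transition. At finite strength, their numerics showed that the transition depends on energy, and they named the boundaries *fractality edges*. A diamond chain behaves similarly [3].

Exact edges between critical and localized states are known for several models whose Lyapunov exponent has a closed form [4–6]. The closest rigorous result is due to Wang and Zhou [7]. Their chain is equivalent to the ladder with $\lambda_2=0$. They proved singular continuous spectrum between the flatband energies and localization outside, which gives two edges. Lin *et al.* [8] argued that a critical phase generally arises when an extended chain is coupled to a localized one. Arbitrarily many *ordinary* mobility edges are known for specially designed potentials [9].

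In this work we treat the ladder with both potentials nonzero, where the usual application of Avila's global theory [9] gives only a bound on the Lyapunov exponent. We prove that critical states and fractality edges exist in this case. We also prove that the number of edges is unbounded, although the model has two sites per cell and a single harmonic. Finally, the persistence of critical states at arbitrarily large $\lambda_1$, found in Refs. [1,7] for $\lambda_2=0$, extends to all $\lambda_2<\Delta/2$ and fails for $\lambda_2>\Delta/2$.

Section II defines the model. Section III contains the results valid at any strength. Section IV treats a strong potential on one leg and counts the edges, and Sec. V concludes. The longer estimates are in the appendices.

## II. The model

We take the ladder of Ref. [1] with angles $\theta_{1,2}=\pi/4$. Energies are measured in units of $\Delta/2$, with the flatbands at $\pm1$. The eigenvalue problem of $\mathcal H(x)$ reads

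$$
\begin{aligned}
Ep_n&=W_1(x_n)p_n+\tfrac12(p_{n+1}+p_{n-1})+\tfrac12(f_{n-1}-f_{n+1}),\\
Ef_n&=W_2(x_n)f_n-\tfrac12(f_{n+1}+f_{n-1})+\tfrac12(p_{n+1}-p_{n-1}).
\end{aligned}\tag{1}
$$

Here $W_1(x)=\lambda_1\cos x$ and $W_2(x)=\lambda_2\cos(x+\beta)$, with $0<\lambda_2\le\lambda_1$. The phases are $x_n=x+n\omega$ with $\omega=2\pi\alpha$.

For a real number, $\|\cdot\|$ is the distance to $2\pi\mathbb Z$. We assume that $\alpha$ is Diophantine: $\|k\omega\|\ge c|k|^{-\tau}$ for all $k\ne0$ and some $\tau\ge1$. This holds for almost every $\alpha$, and with $\tau=1$ for the golden mean. The positive constants $c,C$ may change between lines, and $\langle\cdot\rangle$ is the average over $x$.

Let $S=(W_1+W_2)/2$ and $D=(W_1-W_2)/2$. The function $D$ is a cosine of amplitude $\delta=|\lambda_1-\lambda_2e^{i\beta}|/2$. We exclude the compactly localized case $\delta=0$. In the semi-detangled basis $u_n,d_n=(p_n\pm f_n)/\sqrt2$ of Ref. [1], the ladder is a chain with onsite energies $S(x_n)$ and alternating hoppings $D(x_n)$ and $1$. The transfer matrix from $(d_n,u_{n-1})$ to $(d_{n+1},u_n)$ is $A(x_n)$, where

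$$
A=\frac MD,\qquad M=\begin{pmatrix}(E-W_1)(E-W_2)&-(E-S)\\E-S&-1\end{pmatrix},\qquad\det A=1.\tag{2}
$$

We write $A_n$ and $M_n$ for products over $n$ cells. The Lyapunov exponent is $L(E)=\lim n^{-1}\langle\ln\|A_n\|\rangle$. The spectrum is $\Sigma$, and $N$ is the density of states measure, with total weight $2$ per cell. None of these depends on $x$.

We call an energy *critical* if it lies in

$$\mathcal C=\{E\in\Sigma:L(E)=0\},$$

and *localized* if it lies in $\Sigma\setminus\mathcal C$. Result 1 justifies these names. We say there are *at least $m$ fractality edges* if $m+1$ successive disjoint intervals carry positive $N$-weight of critical and of localized energies in alternation.

## III. Perturbation of arbitrary strength

The relevant control parameter is

$$\Gamma=\frac{\lambda_1\lambda_2}{|\lambda_1-\lambda_2e^{i\beta}|}.\tag{3}$$

**Result 1.**

(a) *There is no absolutely continuous spectrum, and $L(E)\ge\ln\Gamma$. In particular, $\mathcal C$ is empty for $\Gamma>1$.*

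(b) *Let $\beta\in\{0,\pi\}$ and $\Gamma<1$. For almost every $x$, the spectrum is purely singular continuous on $\mathcal C$, and pure point with exponentially decaying eigenstates on $\Sigma\setminus\mathcal C$.*

In physical units, critical states at $\beta=\pi$ therefore require $\lambda_1\le\Delta$ when $\lambda_2=\lambda_1$. This is the transition point quoted in Ref. [1]. For the ratio $\lambda_2/\lambda_1=1/2$ studied there, they require $\lambda_1\le3\Delta/2$.

### A. Lyapunov exponent at complex phase

The hoppings $D(x_n)$ come arbitrarily close to zero in both directions. A trace class perturbation then cuts the chain into finite blocks, so there is no absolutely continuous spectrum [10].

Let $L(E,y)$ and $L_M(y)$ be the exponents of $A(x+iy)$ and $M(x+iy)$. Jensen's formula gives

$$L_M(y)=L(E,y)+\ln(\delta/2)+|y|.\tag{4}$$

The function $L_M$ is convex and even. For $y>0$ the matrix $A$ is analytic and unimodular, so $L(E,y)$ is piecewise linear with integer slopes [9].

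As $y\to\infty$, we have $|A_{11}|\sim\Gamma e^y$, while the other entries stay bounded. Hence $L(E,y)=y+\ln\Gamma+o(1)$. The only possible slopes are thus $-1$, $0$, and $1$. In particular, $L(E,y)-y$ is nonincreasing, which proves (a).

We will also need

$$L(E)=\min_{y\ge0}L(E,y)\qquad\text{for }E\in\Sigma.\tag{5}$$

If this fails, the slope at $y=0^+$ is $-1$. Then $L(E)>0$, and $L_M$ is constant near $y=0$. An analytic $2\times2$ cocycle with distinct exponents, whose top exponent is affine near $y=0$, has a dominated splitting [11]. This means that it has two continuous invariant directions, one expanded uniformly more than the other.

Domination persists at nearby energies. Fix an $x$ for which the two-sided ergodic averages of $\ln|D|$ converge to their mean. At all those energies, every nonzero solution then grows exponentially in at least one direction. Schnol's theorem gives $E\notin\Sigma$ (see also Ref. [12]), which proves Eq. (5).

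### B. $\beta=0,\pi$ and $\Gamma<1$

Localization on $\Sigma\setminus\mathcal C$ is proved in Appendix A. Here we exclude eigenvalues in $\mathcal C$ by duality, in the spirit of Ref. [13]. Kotani theory identifies $\{L=0\}$ with the essential support of the absolutely continuous spectrum [14]. Therefore $\mathcal C$ has zero Lebesgue measure.

Let $\psi_n=(p_n,-if_n)^T$ represent a normalized eigenstate. Put $\hat\psi(\theta)=\sum_n\psi_ne^{-in\theta}$ and $\Lambda=\operatorname{diag}(\lambda_1,\lambda_2\cos\beta)$. For almost every $\theta$, the sequence $\xi_m=e^{-imx}\hat\psi(\theta+m\omega)$ is nonzero and polynomially bounded. It solves the real equation

$$
\tfrac12\Lambda(\xi_{m+1}+\xi_{m-1})+[\sigma_z\cos(\theta+m\omega)+\sigma_x\sin(\theta+m\omega)]\xi_m=E\xi_m.\tag{6}
$$

The current $j=\operatorname{Im}\xi_0^\dagger\Lambda\xi_1$ is conserved. It is thus invariant under $\theta\to\theta+\omega$ and equals its mean. By Parseval's identity,

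$$j=-\sum_n\sin x_n\,\psi_n^\dagger\Lambda\psi_n=\langle\psi|\partial_x\mathcal H|\psi\rangle.\tag{7}$$

We claim that $j\ne0$ unless $2x\in\omega\mathbb Z+2\pi\mathbb Z$. In the $4\times4$ symplectic transfer matrix of Eq. (6), the coefficient of $e^{-i\theta}$ has spectral radius $|\operatorname{tr}\Lambda^{-1}\sigma_z|=1/\Gamma$. By Herman's subharmonicity bound [15], the top exponent is at least $\ln(1/\Gamma)>0$.

The Oseledets subspace with zero exponent is then symplectic and at most two-dimensional. It contains $\operatorname{Re}\xi$ and $\operatorname{Im}\xi$, whose symplectic product is $j$. If $j=0$, they are linearly dependent, so $\bar\xi=q(\theta)\xi$ with $|q|=1$. The definition of $\xi$ gives $q(\theta+\omega)=e^{-2ix}q(\theta)$. A Fourier expansion of $q$ proves the claim.

Now consider all eigentriples $(x,E,\psi)$ with $E\in\mathcal C$ and $j\ne0$. Any two of them satisfy

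$$(E'-E)\langle\psi|\psi'\rangle=\langle\psi|\mathcal H(x')-\mathcal H(x)|\psi'\rangle.$$

By Eq. (7), each triple has a neighborhood in which $|x-x'|\le C|E-E'|$ for all pairs. The phases occurring in it form a Lipschitz image of a subset of $\mathcal C$, so they have measure zero. By separability, countably many neighborhoods cover all triples. Hence, for almost every $x$, there is no eigenvalue in $\mathcal C$.

## IV. Strong potential on one leg and effective Aubry–André model

We now fix $\beta$ and $0<\lambda_2<1$, and take $\varepsilon=1/\lambda_1$ small. Constants do not depend on $\lambda_1$. With $b=E-W_2$, Eq. (2) becomes exactly

$$
A=A^{(0)}+\frac1D\binom b1\begin{pmatrix}b&-1\end{pmatrix},\qquad A^{(0)}=\begin{pmatrix}-2b&1\\-1&0\end{pmatrix}.\tag{8}
$$

The matrix $A^{(0)}$ propagates $(-f_n,f_{n-1})$ in the Aubry–André chain

$$(hf)_n=-\tfrac12(f_{n+1}+f_{n-1})+W_2(x_n)f_n,$$

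which is metallic for $\lambda_2<1$. Let $\Sigma_0\subset[-2,2]$ be its spectrum and $N_0$ its density of states, of total weight $1$. The correction in Eq. (8) has poles on the real axis for every $\lambda_1$, but it is $O(\varepsilon)$ at complex phase.

**Result 2.** *Let $0<\lambda_2<1$ and let $\lambda_1$ be sufficiently large.*

(a) *All critical energies lie within $C\lambda_1^{-1/3}$ of $\Sigma_0$.*

(b) *For $\beta\in\{0,\pi\}$ and every interval $J$, $N(\mathcal C\cap J)\to N_0(J)$ as $\lambda_1\to\infty$. Thus the fraction of critical states tends to $1/2$, and $\mathcal C\to\Sigma_0$ in the Hausdorff distance.*

(c) *For $0<\beta<\pi$, the fraction of critical states tends to $0$.*

(d) *For $\beta\in\{0,\pi\}$, there are at least $c(\ln\lambda_1)^{1/\tau}$ fractality edges.*

Since $\Gamma\to\lambda_2$, Result 1(b) applies, and these edges separate singular continuous from pure point spectrum. The same limit shows that the threshold $\Gamma=1$ is asymptotically sharp.

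We use three known properties of $h$.

1. $N_0$ is absolutely continuous [16] and $\frac12$-Hölder continuous [17].
2. For every $k\ne0$, the gap in which the integrated density of states equals $k\alpha\bmod1$ has width at least $ce^{-C|k|}$ [18].
3. For $N_0$-almost every energy there is a solution $f_n=e^{in\rho_*}\phi(x_n)$ with $\phi$ analytic, $\rho_*$ real, and $\|2\rho_*-k\omega\|\ge c(1+|k|)^{-2}$ for all $k$.

Property 3 is the Fourier transform of exponential localization in the dual chain at almost every phase [16]. The dual chain has the same density of states.

We also need two estimates for intervals $J\subset[-3,3]$, proved in Appendix B:

$$|N(J)-N_0(J)|\le C\lambda_1^{-1/4},\tag{9}$$

$$N(J)\le C\big|\ln|J|\big|^{-1-a}\quad\text{for }|J|\le\tfrac12,\ \text{with some }a>0.\tag{10}$$

### A. Localized states in the gaps

Write Eq. (1) in blocks,

$$\mathcal H=\begin{pmatrix}W_1+T&V\\V^\dagger&h\end{pmatrix},\qquad\|T\|,\|V\|\le1,$$

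and suppose that $\operatorname{dist}(E,\Sigma_0)\ge g$ with $0<g\le1$.

*Positivity of the exponent.* Let $E\in\Sigma$, so that $|E|\le\lambda_1+1$. We use the Combes–Thomas argument at the phase $x+iy$ with $y=g/16$. Conjugate $\mathcal H-E$ by the weight $e^{tn}$, where $|t|\le g/8$.

The block $h-E$ changes by at most $\sinh y+\sinh|t|\le g/2$, so its inverse has norm at most $2/g$. The values of $W_1$ lie on an ellipse with foci $\pm\lambda_1$, so

$$|W_1-E|\ge\lambda_1(\cosh y-1)-1.$$

The remaining terms have norm at most $2$. For $\lambda_1\ge Cg^{-3}$ the Schur complement, and hence the whole operator, is invertible for all these $t$.

The Green's function then decays at rate $g/8$. It supplies a nonzero solution decaying at this rate on a half-line, so $L(E,y)\ge g/8$. The slope in $y$ is at most $1$, and therefore $L(E)\ge g/16$. This proves Result 2(a).

*Presence of spectrum.* For small $g$ and $|E|\le2$, we next show that

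$$\lambda_1\ge Cg^{-2\tau-2}\quad\Longrightarrow\quad\operatorname{dist}(E,\Sigma)<g/2.\tag{11}$$

Let $e_0$ be the unit vector at cell $0$. Take the trial state $p=e_0$, $f=-(h-E)^{-1}V^\dagger e_0$. Its residual under $\mathcal H-E$ vanishes on the second leg. On the first leg it equals $\lambda_1\cos x\,e_0+r$, where

$$r=[T-E-V(h-E)^{-1}V^\dagger]e_0,\qquad\|r\|\le C/g,\qquad|r_n|\le Cg^{-1}e^{-g|n|/8}.$$

Since $r_0$ is real and continuous in $x$, we can choose $x$ with $\lambda_1\cos x=-r_0$. Then $|\cos x|\le C/(g\lambda_1)$. The Diophantine condition gives $|\cos x_n|\ge cg^{2\tau}$ for $0<|n|\le g^{-2}$.

On these cells we add $p_n=-r_n/(\lambda_1\cos x_n)$. The corrected state has norm at least $1$, and its residual is at most

$$Cg^{-2\tau-1}/\lambda_1+Cg^{-3/2}e^{-1/(8g)}<g/2.$$

This proves Eq. (11).

### B. Mapping onto a constant transfer matrix

Fix an energy $E_0$ with property 3. Constants in this subsection may depend on $E_0$. Let $F(x)=(-f_0,f_{-1})^T$ be its Bloch vector, and write $F^*(x)=\overline{F(\bar x)}$. The matrix $U=(F,F^*)$ satisfies

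$$A^{(0)}(x)U(x)=U(x+\omega)R(\rho_*),\qquad R(\rho)=e^{i\rho\sigma_z}.$$

Its determinant is a constant $i\kappa$ with $\kappa$ real. We have $\kappa\ne0$ because $2\rho_*\notin\omega\mathbb Z+2\pi\mathbb Z$.

We work on a narrow strip around $\operatorname{Im}x=y_0>0$, where $U$ is analytic and $A$ has no poles. There, Eq. (8) gives to first order

$$
A\simeq A^{(0)}\big|_{E_0}\left[1-2(E-E_0)\begin{pmatrix}0&0\\1&0\end{pmatrix}-\frac{2\varepsilon}{\cos x}\binom1b\begin{pmatrix}b&-1\end{pmatrix}\right].
$$

We conjugate by $U$. One further conjugation, obtained from Eq. (C2) with $\rho_j=\rho_*$, removes all first-order terms except the mean of the diagonal. This is possible because $\omega$ and $\rho_*$ are Diophantine. The transfer matrix becomes $R(\rho_0)e^{X_0(x)}$, where $X_0$ is traceless, analytic, and of second order in $(E-E_0,\varepsilon)$, and

$$
\rho_0=\rho_*+v(E-E_0)+w\varepsilon,\qquad v=-\frac2\kappa\langle|\phi|^2\rangle,\qquad w=-\frac2\kappa\Big\langle\frac{\chi\chi^*}{\cos x}\Big\rangle_{\operatorname{Im}x=y_0}.\tag{12}
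$$

Here $\chi=bF_1-F_2=(f_1-f_{-1})/2$. The coefficient $v$ is real and nonzero. Lowering the contour onto the two poles gives

$$\operatorname{Im}w=\big(|\chi(-\pi/2)|^2-|\chi(\pi/2)|^2\big)/\kappa.\tag{13}$$

Restrict the parameters to $E\in I=[E_0-\eta,E_0+\eta]$ and $0\le\varepsilon\le\eta$. Then $X_0$ and its Lipschitz constant in $(E,\varepsilon)$ are $O(\eta)$. Choose $s<1$ with $s(1+a)>1$. Choose a small $\gamma>0$ such that $\|2\rho_*-k\omega\|\ge2\gamma e^{-|k|^s}$ for all $k$.

For small $\eta$, Appendix C provides complex functions $\rho_j(E,\varepsilon)\to\rho_\infty$. Each increment $\rho_{j+1}-\rho_j$ has size and Lipschitz constant at most $(C\eta)^{2^j}$. The matrix $A$ is analytically conjugate to $R(\rho_\infty)$ whenever

$$\|2\operatorname{Re}\rho_j-k\omega\|\ge\gamma e^{-|k|^s}\quad\text{for all }j,k.\tag{14}$$

At these nonresonant parameters,

$$L(E,y)=|\operatorname{Im}\rho_\infty|\quad\text{for all }y\text{ near }y_0.\tag{15}$$

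Let $Z_\varepsilon\subset I$ be the set of energies violating Eq. (14). A bound on its Lebesgue measure would not help, because $\mathcal C$ itself has measure zero. We must count the states in it.

The difference quotients of $\operatorname{Re}\rho_j$ in $E$ are $v+O(\eta)$. Each pair $(j,k)$ therefore excludes one interval of length at most $Ce^{-|k|^s}$. This interval is empty unless $|k|\ge c\eta^{-1/2}$. For $2^j\ge|k|$ we have $|\rho_j-\rho_\infty|\le e^{-|k|}$, so all these $j$ together exclude only one such interval. Thus $O(\ln|k|)$ intervals suffice for each $k$.

By Eq. (10), their $N$-weight is at most $C|k|^{-s(1+a)}\ln|k|$. This bound is summable and independent of $\varepsilon$. The standard log-Hölder bound [19] has $a=0$ and would not suffice. Dominated convergence, Eq. (9), and property 1 now give

$$
\limsup_{\varepsilon\to0}N(Z_\varepsilon\cup Z_0)\le C\sum_{|k|\ge c\eta^{-1/2}}e^{-|k|^s/2}\ln|k|\le\eta^2\tag{16}
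$$

for all sufficiently small $\eta$.

Given a small $\vartheta>0$, Vitali's covering theorem provides finitely many disjoint intervals $I$ of this kind, with $\eta\le\vartheta$ and total $N_0$-weight at least $1-\vartheta$. They satisfy $\sum\eta^2\le3\vartheta$. By Eqs. (9) and (16), the energies in $[-3,3]$ that lie outside these intervals, or in one of the sets $Z_\varepsilon\cup Z_0$, have $N$-weight at most $4\vartheta+o(1)$. Since $\vartheta$ is arbitrary, it remains to classify the nonresonant energies.

#### 1. $\beta=0,\pi$

The matrix $A$ is even in $x$, is real for real $x$, and satisfies $\sigma_xA\sigma_x=A^{-1}$. At a nonresonant energy, the columns $G_\pm$ of the full conjugation obey

$$A(x)G_\pm(x)=e^{\pm i\rho_\infty}G_\pm(x+\omega).$$

The vector $\tilde G(x)=\sigma_x\overline{G_+(\omega-\bar x)}$ is analytic on the same strip. The symmetries give

$$A(x)\tilde G(x)=\sigma_x\overline{A(-\bar x)^{-1}G_+(\omega-\bar x)}=e^{i\bar\rho_\infty}\tilde G(x+\omega).$$

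Expand $\tilde G$ in the basis $G_\pm$ and take a nonzero Fourier coefficient. This gives $\bar\rho_\infty=\pm\rho_\infty+k\omega$ modulo $2\pi$ for some $k$. Equation (14) forbids the minus sign. The plus sign forces $\operatorname{Im}\rho_\infty=0$.

By Eqs. (5) and (15), every nonresonant energy of $\Sigma$ is critical. Hence $N([-3,3]\setminus\mathcal C)\to0$. Together with Eq. (9) and Result 2(a), this proves Result 2(b).

#### 2. $0<\beta<\pi$

At $\varepsilon=0$ the same argument applies, with the reflection taken about $x=-\beta$. Thus $\operatorname{Im}\rho_\infty(E,0)=0$ outside $Z_0$. The Lipschitz bound then gives

$$|\operatorname{Im}\rho_\infty(E,\varepsilon)|\ge(|\operatorname{Im}w|-C\eta)\,\varepsilon.$$

Appendix D shows that $\operatorname{Im}w\ne0$ for $N_0$-almost every $E_0$. We use only such $E_0$ in the covering, with $\eta$ small enough that the right side is positive.

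For $E\notin Z_\varepsilon\cup Z_0$, the convex function $L(E,y)$ has a positive plateau by Eq. (15). A plateau is a minimum, so $L(E)>0$. Together with Result 2(a), this proves Result 2(c).

### C. Proliferation of fractality edges

Let $\beta\in\{0,\pi\}$, and take $g=C\lambda_1^{-1/(2\tau+2)}$ as allowed by Eq. (11). By property 2, the gaps with labels $1\le k\le K=\lfloor c\ln\lambda_1\rfloor$ are wider than $2g$.

In each of them, take the open interval of radius $g/2$ around the midpoint. It meets $\Sigma$ by Eq. (11), so it has positive $N$-weight. It contains no critical energy, because $g\gg\lambda_1^{-1/3}$.

These $K$ localized windows divide the rest of $[-3,3]$ into $K+1$ intervals. The $N_0$-weights of the intervals are spacings between the points $k\alpha\bmod1$, $0\le k\le K$.

To bound the spacings, take a reduced fraction $p/q$ with $q\le K$ and $|q\alpha-p|\le1/K$, which exists by Dirichlet's theorem. The Diophantine condition gives $q\ge cK^{1/\tau}$. Every multiple of $1/q$ lies within $1/q$ of one of the points. All spacings are therefore at most $CK^{-1/\tau}$, and by Eq. (9) so are the $N$-weights.

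Since $N(\mathcal C)\to1$, at least $cK^{1/\tau}$ of the intervals carry positive critical weight. A localized window lies between any two of them. This proves Result 2(d).

## V. Conclusions

We have proved that the ABF ladder with potentials on both legs has critical states and fractality edges, and that the number of edges is unbounded. A strong potential on one leg leaves rare resonant sites on it. For $\beta=0,\pi$ these sites turn most metallic states of the other leg into critical states, and they bind localized states in its gaps. Ever narrower gaps of the Cantor spectrum are populated as $\lambda_1$ grows. For other phase differences, the two poles in Eq. (13) no longer compensate each other and the critical fraction vanishes in the limit.

The results have three limitations. The statements on spectral type hold for almost every overall phase $x$. We have not estimated how large $\lambda_1$ must be. We have also not computed multifractal or transport exponents. The true growth rate of the number of edges remains open, as does the question whether this number can be infinite at fixed $\lambda_1$.

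## Appendix A: Exponential localization

We adapt Jitomirskaya's interpolation argument [16]. Han and Schlag [20] showed that for even Schrödinger potentials the lowest nonzero slope at complex phase suffices for localization, and the same principle operates here.

Let $\beta\in\{0,\pi\}$, $\Gamma<1$, and $E\in\Sigma$ with $L(E)>0$. The slope of $L(E,y)$ at $0^+$ cannot be $1$, since that would give $L(E)=\ln\Gamma<0$. By Eq. (5) it is $0$. Writing $L_M=L_M(0)$, we get $L_M(y)=L_M+|y|$ for $|y|\le y_1$ and some $y_1>0$. Unique ergodicity gives, uniformly in $x$ [21],

$$\|M_n(x+iy)\|\le e^{nL_M(y)+o(n)},\qquad\prod_{j=0}^{n-1}|D(x_j)|\le(\delta/2)^ne^{o(n)}.\tag{A1}$$

The entry $Q_n=(M_n)_{11}$ is the determinant of $E-\mathcal H$ on $n$ cells. Up to signs, the other entries are the determinants with one or both end sites removed. Reflecting the box shows that $Q_n$ is even in $\theta=x+(n-1)\omega/2$.

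*Size of $Q_n$.* Multiply $M_n$ on the left by the matrix with rows $(1,0)$ and $(1,0)M(x_n)$. Multiply it on the right by the matrix with columns $(1,0)^T$ and $M(x_{-1})(1,0)^T$. The entries of the product are shifts of $Q_n$, $Q_{n+1}$, and $Q_{n+2}$.

The two factors have determinants $\mp(E-S)$, whose logarithms are integrable. The exception $E=0$, $S\equiv0$ is a single energy, which is almost surely not an eigenvalue. Since $\langle\ln\|M_n\|\rangle\ge nL_M$, at least one of any three consecutive lengths satisfies

$$\max_x|Q_n|\ge ce^{nL_M}.\tag{A2}$$

*Truncation.* Put $l=\lfloor3n/5\rfloor$. By Eq. (A1) at $y=\pm y_1$, the harmonics of $Q_n$ with $|k|\ge2l$ sum to at most $e^{nL_M-ny_1/5+o(n)}$. The rest is a polynomial in $\cos\theta$ of degree below $2l$.

*Interpolation.* For almost every $x$, no $D(x_n)$ vanishes and $\|2x+k\omega\|\ge c(1+|k|)^{-2}$ for all $k$. Fix such an $x$ and a nonzero polynomially bounded solution $\psi$. It cannot vanish on the whole cell $0$.

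For a distant cell $m$, choose $n=|m|/2+O(1)$ satisfying Eq. (A2). Take $l$ consecutive boxes of length $n$ that contain cell $0$ at distance at least $n/5-O(1)$ from both ends. Add their translates by $m$. This gives $2l$ values $\theta_j$.

Each difference $\cos\theta_i-\cos\theta_j$ factors into two sines, both at least $n^{-C}$ in modulus. Apply Koksma's inequality to $\ln\max(|2\sin(\theta/2)|,n^{-C})$, whose variation is $O(\ln n)$. The discrepancy of a Diophantine rotation decays as a power, so

$$\prod_{j\ne i}|\cos\theta_i-\cos\theta_j|\ge4^{-l}e^{-o(n)},\qquad\max_\theta\prod_{j\ne i}|\cos\theta-\cos\theta_j|\le4^{-l}e^{o(n)}.$$

Lagrange interpolation and Eq. (A2) now yield a box with $|Q_n|\ge e^{nL_M-o(n)}$. By Cramer's rule and Eqs. (4) and (A1), its Green's function from the marked cell to either end is at most $e^{-nL(E)/5+o(n)}$.

The amplitude of $\psi$ at the marked cell obeys the same bound. For large $|m|$ this cell cannot be $0$, so $\|\psi_m\|\le e^{-|m|L(E)/10+o(|m|)}$. Schnol's theorem completes the proof of Result 1(b).

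## Appendix B: Density of states

*Proof of Eq. (9).* Replace $W_1$ by $\lambda_1^{1/2}$ on the cells where $|W_1|<\lambda_1^{1/2}$. Their density is $O(\lambda_1^{-1/2})$, which bounds the change in $N(J)$. In a finite box, the modified block $P=W_1+T$ has no eigenvalue of modulus below $\lambda_1^{1/2}-1$.

For $|E|\le3$, the number of negative eigenvalues of $\mathcal H-E$ is that of $P-E$ plus that of

$$h-E-V^\dagger(P-E)^{-1}V=h-E+O(\lambda_1^{-1/2}).$$

The first number does not depend on $E$. The $\frac12$-Hölder continuity of $N_0$ gives Eq. (9).

*Proof of Eq. (10).* We follow the multiscale method of Refs. [22,23]. Put $c_\varepsilon=2\varepsilon D=\cos x-\varepsilon\lambda_2\cos(x+\beta)$. For $|E|\le3$ and $0\le\varepsilon\le1/2$, the matrices $c_\varepsilon A$ form a compact analytic family with determinant $c_\varepsilon^2\not\equiv0$.

Theorem 1.2 of Ref. [24] gives a large deviation estimate that is locally uniform among such cocycles. We apply it to $c_\varepsilon A$ and to $c_\varepsilon$. With $\ell_n=n^{-1}\ln\|A_n\|$ and $L_n=\langle\ell_n\rangle$, there is a $\sigma\in(0,1)$ such that

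$$\operatorname{mes}\{x:|\ell_n-L_n|>n^{-\sigma}\}<e^{-n^\sigma}\tag{B1}$$

for all large $n$, uniformly in $E$ and $\varepsilon$. The $\ell_n$ are also uniformly bounded in $L^2$.

The avalanche principle [22] concerns unimodular matrices $B_1,\dots,B_l$ with $\|B_j\|\ge\mu>l$ and $\|B_{j+1}\|\|B_j\|<\sqrt\mu\,\|B_{j+1}B_j\|$. It states that

$$\Big|\ln\|B_l\cdots B_1\|+\sum_{j=2}^{l-1}\ln\|B_j\|-\sum_{j=1}^{l-1}\ln\|B_{j+1}B_j\|\Big|\le Cl/\mu.$$

Call a large power of two $n$ *good* if $L_n>n^{-\sigma/2}$ and $L_{2n}>0.9L_n$. For good $n$, Eq. (B1) lets us apply the principle to $l=n$ or $l=2n$ blocks of length $n$, with $\ln\mu=0.9nL_n$. The exceptional phases have measure at most $4ne^{-n^\sigma}$. Averaging over $x$ gives

$$|L_m-(2L_{2n}-L_n)|\le C/n,\qquad m=n^2,\,2n^2.$$

It follows that $n^2$ is good and that $|L_{n^4}-L_{n^2}|\le C/n$. Iteration yields $L_{n^2}-L\le C/n$.

Now let $m=16^j$, and consider $n=2^j,2^{j+1},\dots,4^j$. The sequence $L_n$ is nonincreasing along powers of two, and there are three cases.

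- If one of these $n$ is good, then $L_m-L\le C2^{-j}$.
- If one has $L_n\le n^{-\sigma/2}$, then $L_m\le2^{-j\sigma/2}$.
- Otherwise $L_{2n}\le0.9L_n$ for all of them, and $L_m\le C(0.9)^j$.

In every case $L_m(E)-L(E)\le Cm^{-2a}$ for a fixed $a>0$.

For $0<t<1$, replacing $E$ by $E+it$ changes $A_m$ by at most $C^mt/\prod_{j<m}|c_\varepsilon(x_j)|$. We use $\|A_m\|\ge1$, the bound $\ln(1+z)\le2mz^{1/(2m)}$, and Hölder's inequality to obtain

$$L(E+it)\le L_m(E+it)\le L_m(E)+Ct^{1/(2m)}\langle|c_\varepsilon|^{-1/2}\rangle.$$

For small $t$, choosing $m$ comparable to $|\ln t|^{1/2}$ gives $L(E+it)-L(E)\le C|\ln t|^{-a}$.

On the other hand, the Thouless formula $L(z)=\int\ln|z-E'|\,dN(E')-\ln(\delta/2)$ gives

$$L(E+it)-L(E)=\frac12\int\ln\Big[1+\frac{t^2}{(E-E')^2}\Big]dN(E')\ge|\ln t|\,N([E-t^2,E+t^2]).$$

The two bounds prove Eq. (10).

## Appendix C: Iterative reduction

We use a Kolmogorov–Arnold–Moser scheme of the Dinaburg–Sinai type [25], here for complex matrices. Shift $x$ so that the strip is $|\operatorname{Im}x|<r$. Let $[\,\cdot\,]$ be the supremum plus the Lipschitz constant in $(E,\varepsilon)$. The norm $\|X\|_r=\sum_k[\hat X_k]e^{r|k|}$ is submultiplicative.

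Suppose that $[\rho_0]$ is bounded and that $\|X_0\|_r\le\zeta$ is small. In Sec. IV B we have $\zeta=C\eta$. We construct $\rho_j$, $X_j$, and $Y_j$ with

$$[\rho_{j+1}-\rho_j],\ \ \|X_j\|_{r/2},\ \ \|Y_j\|_{r/2}\ \le\ (C\zeta)^{2^j}.\tag{C1}$$

Let $i\nu_j\sigma_z$ be the diagonal part of $\langle X_j\rangle$, and set $\rho_{j+1}=\rho_j+\nu_j$. We seek a traceless $Y_j$ with

$$R(\rho_j)^{-1}Y_j(x+\omega)R(\rho_j)-Y_j(x)=X_j(x)-i\nu_j\sigma_z.\tag{C2}$$

The Fourier divisors are $e^{ik\omega}-1$ with $k\ne0$ on the diagonal, and $z=e^{i(k\omega\mp2\rho_j)}-1$ off the diagonal. Under Eq. (14), $|z|\ge t_k=c\gamma e^{-|k|^s}$.

To define $Y_j$ at all parameters, we replace $1/z$ by $\bar z/\max(|z|,t_k)^2$. This function has $[\,\cdot\,]$-norm at most $Ct_k^{-2}$, and it equals $1/z$ under Eq. (14). Again at all parameters, define

$$e^{X_{j+1}}=e^{-i\nu_j\sigma_z}\,e^{i\nu_j\sigma_z-Y_j-X_j}\,e^{X_j}e^{Y_j}.$$

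The linear terms cancel, so $\|X_{j+1}\|\le C(\|X_j\|+\|Y_j\|)^2$. Wherever Eq. (C2) holds,

$$e^{-Y_j(x+\omega)}R(\rho_j)e^{X_j(x)}e^{Y_j(x)}=R(\rho_{j+1})e^{X_{j+1}(x)}.$$

At step $j$ we narrow the strip by $r/[4(j+1)^2]$. The total loss is less than $r/2$. The divisors cost a factor

$$C\sup_k\exp\Big(2|k|^s-\frac{r|k|}{4(j+1)^2}\Big)\le e^{C(j+1)^p},\qquad p=\frac{2s}{1-s}.$$

The norms $\zeta_j$ of $X_j$ on the successive strips therefore satisfy $\zeta_{j+1}\le e^{C(j+1)^p}\zeta_j^2$. Since $\sum_j2^{-j}(j+1)^p<\infty$, Eq. (C1) follows by induction for small $\zeta$, and $[\rho_j]$ stays bounded. Under Eq. (14), the convergent product $e^{Y_0}e^{Y_1}\cdots$ conjugates the transfer matrix to $R(\rho_\infty)$.

## Appendix D: The poles do not compensate for $0<\beta<\pi$

For $\operatorname{Im}z>0$, let $f^\pm$ be the solutions of $hf=zf$ that decay at $\pm\infty$. The ratios $m_\pm=f^\pm_{\pm1}/f_0^\pm$ map the upper half-plane to itself, and they are $O(1/z)$ as $z\to i\infty$. Define $F^\pm$ and $\chi^\pm$ as in Sec. IV B, with $b=z-W_2(x)$. Then

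$$\Phi(z,x)=\frac{\chi^+\chi^-}{\det(F^+,F^-)}=\frac{(b+m_+)(b+m_-)}{2b+m_++m_-}=\frac b2+O(1/z).$$

The function $\Psi(z)=\Phi(z,\pi/2)-\Phi(z,-\pi/2)$ is a ratio of bounded analytic functions. It tends to $\lambda_2\sin\beta\ne0$ as $z\to i\infty$. Its boundary values are therefore nonzero Lebesgue almost everywhere, and by property 1 also $N_0$-almost everywhere.

It remains to identify these boundary values. At $\varepsilon=0$, the first-order reduction of Sec. IV B is valid on the real phase axis and for complex energy. At $z=E_0+it$ it gives the matrix $R(\rho_*+ivt)e^{O(t^2)}$, whose diagonal entries differ in modulus by a factor $e^{2|v|t+O(t^2)}$.

Cones of aperture $Ct$ about the two coordinate axes are thus invariant, one forward and one backward. They contain the unstable and stable directions. As $t\to0$, the directions of $F^\pm$ consequently converge to those of $F$ and $F^*$, uniformly in $x$ and in a fixed order. Hence $\Phi(E_0+i0,x)=\pm|\chi(x)|^2/(i\kappa)$. By Eq. (13),

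$$|\operatorname{Im}w|=|\Psi(E_0+i0)|\ne0$$

for $N_0$-almost every $E_0$.

## References

[1] S. Lee, A. Andreanov, and S. Flach, Phys. Rev. B **107**, 014204 (2023); arXiv:2208.11930.

[2] A. Avila, S. Jitomirskaya, and C. A. Marx, Invent. Math. **210**, 283 (2017).

[3] A. Ahmed, A. Ramachandran, I. M. Khaymovich, and A. Sharma, Phys. Rev. B **106**, 205119 (2022).

[4] T. Liu, X. Xia, S. Longhi, and L. Sanchez-Palencia, SciPost Phys. **12**, 027 (2022).

[5] X.-C. Zhou, Y. Wang, T.-F. J. Poon, Q. Zhou, and X.-J. Liu, Phys. Rev. Lett. **131**, 176401 (2023).

[6] X.-C. Zhou *et al.*, arXiv:2503.24380.

[7] Y. Wang and Q. Zhou, arXiv:2501.17523.

[8] X. Lin, X. Chen, G.-C. Guo, and M. Gong, arXiv:2209.03060.

[9] A. Avila, Acta Math. **215**, 1 (2015).

[10] J. Dombrowski, Proc. Amer. Math. Soc. **69**, 95 (1978).

[11] A. Avila, S. Jitomirskaya, and C. Sadel, J. Eur. Math. Soc. **16**, 1915 (2014).

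[12] C. A. Marx, Nonlinearity **27**, 3059 (2014).

[13] A. Y. Gordon, S. Jitomirskaya, Y. Last, and B. Simon, Acta Math. **178**, 169 (1997).

[14] S. Kotani, in *Stochastic Analysis* (North-Holland, 1984), p. 225; N. Minami, Commun. Math. Phys. **103**, 387 (1986).

[15] M. Herman, Comment. Math. Helv. **58**, 453 (1983).

[16] S. Jitomirskaya, Ann. Math. **150**, 1159 (1999).

[17] A. Avila and S. Jitomirskaya, J. Eur. Math. Soc. **12**, 93 (2010).

[18] M. Leguil, J. You, Z. Zhao, and Q. Zhou, arXiv:1712.04700, Theorem 1.1.

[19] W. Craig and B. Simon, Duke Math. J. **50**, 551 (1983).

[20] R. Han and W. Schlag, arXiv:2212.05988.

[21] A. Furman, Ann. Inst. H. Poincaré Probab. Statist. **33**, 797 (1997).

[22] M. Goldstein and W. Schlag, Ann. Math. **154**, 155 (2001).

[23] J. Bourgain and S. Jitomirskaya, J. Stat. Phys. **108**, 1203 (2002).

[24] P. Duarte and S. Klein, arXiv:1410.0909.

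[25] E. I. Dinaburg and Ya. G. Sinai, Funct. Anal. Appl. **9**, 279 (1975).
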